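\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[comma,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\mathrm{Cov}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Gaussian Approximation\\ for High Dimensional Time Series}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Zhang and Wu on Gaussian approximation for the largest entry of the sample mean of a high-dimensional time series with finitely many moments. The sum is expanded into terms indexed by time intervals, and each term is assigned to the coarsest dyadic point in its interval. This produces adjacent blocks that are exactly independent, and a remainder that is a sum of independent vectors at every scale. Geometric series in $\mathcal L^2$ and Lindeberg's replacement then finish the proof. We quote only three scalar inequalities and the anti-concentration of Gaussian maxima. Both dependence regimes are obtained with the original logarithmic factors, several hypotheses turn out to be unnecessary, and the sub-exponential case follows from the same blocks.
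\end{abstract}

\section{Introduction}
\label{sec:intro}

Simultaneous inference on the means of many time series requires the distribution of the largest of many dependent sample averages. Let $(X_i)$ be a centered stationary process in $\R^p$ and put $T_n=X_1+\cdots+X_n$. For fixed $p$ and weak dependence, $T_n/\sqrt n$ converges in law to
\[
Z\sim N(0,\Sigma),\qquad \Sigma=(\sigma_{jk})_{j,k=1}^p=\sum_{i\in\Z}\E(X_0X_i^\top).
\]
When $p$ grows with $n$, the statement needed for simultaneous confidence intervals is the Gaussian approximation
\begin{equation}
\label{eq:GA}
\rho_n:=\sup_{u\ge0}\big|\P(|\Sigma_0^{-1/2}T_n/\sqrt n|_\infty\ge u)-\P(|\Sigma_0^{-1/2}Z|_\infty\ge u)\big|\to0,
\end{equation}
where $\Sigma_0$ is the diagonal part of $\Sigma$ and $|x|_\infty=\max_j|x_j|$. For independent vectors this goes back to \citet{cck2013}. \citet{zw2017} proved (\ref{eq:GA}) under polynomially decaying functional dependence with only $q\ge4$ moments, for a range of $p$ that can be optimal up to logarithms. \citet{zc2018} treated geometric moment contraction, and \citet{cck2019} treated $\beta$-mixing. \citet{ccw2024} improved the rate under sub-exponential dependence adjusted norms. Recently \citet{jpw2026} reached the optimal rate, by a long argument that uses moments of order $\log(pn)$. None of these other results covers the finite moment theorem of Zhang and Wu, and their own proof is the simplest one we know of.

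That proof passes to an $m$-dependent process, splits it into large and small blocks, and discards the small ones. The errors are controlled by Nagaev inequalities for dependent scalars and vectors, the latter resting on martingale and Fuk--Nagaev inequalities in Banach spaces. It then invokes the high-dimensional central limit theorem for independent vectors, estimates the covariance matrix of a block, and applies a Gaussian comparison theorem.

The purpose of this paper is to obtain the same theorem from one decomposition. We write $T_n=\sum U_{k,i}$, where $U_{k,i}$ depends only on the innovations at times $k,\ldots,i$, and bisect the time axis repeatedly. The terms that are first cut at a given stage form a sum of independent vectors. The terms that survive $K$ stages form $2^K$ independent blocks. The same estimate, summed over the stages up to $K$ or over those after $K$, bounds the remainder and the largest block. There is thus no $m$-dependent process, no small block and no covariance estimate, and the number of blocks is the only parameter to be tuned. From the literature we use the scalar inequalities (\ref{eq:rio})--(\ref{eq:bt}) and the anti-concentration bound (\ref{eq:anti}). The central limit step is proved directly.

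Several ingredients are borrowed. The projections $U_{k,i}$ occur in \citet{zw2017}, and approximation by a martingale is due to \citet{gordin1969}. Applying an inequality for independent sums at each scale of dependence is the method of \citet{lxw2013}, \citet{ww2016} and \citet{zw2017}, who decompose according to the lag. Dyadic splitting of time is familiar from \citet{pu2005}, and \citet{ms2023} decouple adjacent blocks without gaps in the Euclidean norm. Lindeberg's method for a smoothed maximum follows \citet{chatterjee2005}, with the smoothing of \citet{cck2013}. Coupling two Gaussian vectors through a joint covariance matrix is also done in \citet[Section 2.3]{jpw2026}. Our contribution is the grouping in Lemma \ref{lem:dyadic} and its combination with the $\mathcal L^2$ bounds of Lemma \ref{lem:max}.

Section \ref{sec:setup} sets up the dependence measures and the projections, and Section \ref{sec:GA} states the theorems. The moment inequalities are in Section \ref{sec:ineq}, and Section \ref{sec:proofs} completes the proofs. Statements and numbering from \citet{zw2017} are those of the arXiv version of August 2015.

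Our notation is as follows. We write $\|\xi\|_s=(\E|\xi|^s)^{1/s}$, and $x\wedge y$ and $x\vee y$ for the minimum and the maximum. A final subscript $j$ denotes the $j$-th coordinate. The process may change with $n$, and $3\le p=p_n\to\infty$. Put $\ell=\log(2p)$ and $\ell_n=\log(2pn)$. The relation $x\lesssim y$ means $x\le Cy$, where $C$ depends only on the fixed parameters $q,\alpha,\nu,c$ introduced below.

\section{High-dimensional Causal Processes}
\label{sec:setup}

Let $(\eps_t)_{t\in\Z}$ be i.i.d.\ and let $X_i=G(\ldots,\eps_{i-1},\eps_i)\in\R^p$, with $G$ measurable and $\E X_i=0$. Denote by $X_{i,\{k\}}$ the result of replacing $\eps_k$ in $X_i$ by an independent copy. For $s\ge2$, the functional dependence measures of \citet{wu2005} and their tails are
\begin{align*}
\delta_{i,s,j}&=\|X_{ij}-X_{i,\{0\},j}\|_s, & \Delta_{d,s,j}&=\textstyle\sum_{i\ge d}\delta_{i,s,j},\\
\omega_{i,s}&=\||X_i-X_{i,\{0\}}|_\infty\|_s, & \Omega_{d,s}&=\textstyle\sum_{i\ge d}\omega_{i,s}.
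\end{align*}
For $\alpha,\nu\ge0$ we use the dependence adjusted norms of \citet{zw2017}:
\begin{gather*}
\|X_{\cdot j}\|_{s,\alpha}=\sup_{d\ge0}(d+1)^\alpha\Delta_{d,s,j},\qquad
\||X_\cdot|_\infty\|_{s,\alpha}=\sup_{d\ge0}(d+1)^\alpha\Omega_{d,s},\\
\Psi_{s,\alpha}=\max_{j\le p}\|X_{\cdot j}\|_{s,\alpha},\qquad
\Upsilon_{s,\alpha}=\Big(\sum_{j\le p}\|X_{\cdot j}\|_{s,\alpha}^s\Big)^{1/s},\\
\Theta_{s,\alpha}=\Upsilon_{s,\alpha}\wedge\big(\||X_\cdot|_\infty\|_{s,\alpha}\log p\big),\qquad
\Phi_{\psi_\nu,\alpha}=\sup_{s\ge2}s^{-\nu}\Psi_{s,\alpha}.
\end{gather*}
All of them are nondecreasing in $\alpha$, and $\Psi_{s,\alpha}\le\Theta_{s,\alpha}$. We always have $\Psi_{2,0}<\infty$.

Let $\calF_k=\sigma(\eps_k,\eps_{k+1},\ldots)$ and define, for $k\le i$,
\[
U_{k,i}=\E(X_i|\calF_k)-\E(X_i|\calF_{k+1})=\E(X_i-X_{i,\{k\}}|\calF_k).
\]
This vector is a function of $\eps_k,\ldots,\eps_i$, and $\E(U_{k,i}|\calF_{k+1})=0$. Hence any sum of these vectors, grouped by $k$ and read in decreasing order of $k$, is a sum of martingale differences. Martingale convergence and Jensen's inequality give
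\begin{equation}
\label{eq:U}
X_i=\sum_{k\le i}U_{k,i},\qquad \|U_{k,i,j}\|_s\le\delta_{i-k,s,j},\qquad \||U_{k,i}|_\infty\|_s\le\omega_{i-k,s}.
\end{equation}
In particular, the series below converge absolutely in $\mathcal L^2$ and may be rearranged. Terms with different $k$ are orthogonal, so stationarity gives $\E(X_0X_i^\top)=\sum\E(U_{0,a}U_{0,b}^\top)$, the sum being over $a,b\ge0$ with $b-a=i$. Summing over $i$ shows that $\Sigma=\Cov(\sum_{i\ge0}U_{0,i})$. Therefore
\begin{equation}
\label{eq:M}
\sigma_{jj}\le\Psi_{2,0}^2\qquad\text{and}\qquad \Cov(M_n)=n\Sigma,\quad\text{where } M_n=\sum_{k=1}^n\sum_{i\ge k}U_{k,i}.
\end{equation}

\section{Gaussian Approximations}
\label{sec:GA}

Theorem \ref{th:poly} below is the main theorem of \citet[Theorem 3.2]{zw2017}, and Theorem \ref{th:exp} is its counterpart for sub-exponential norms. A rate of convergence is given in Theorem \ref{th:rate}.

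\begin{assumption}
\label{as:var}
The long-run variances satisfy $\sigma_{jj}\ge c$ for all $j\le p$, where $c>0$ is fixed.
\end{assumption}

The conditions involve the quantities
\begin{align*}
L_1&=\big(n^{1/q-1/2}(\log p)^{1/2}\Theta_{q,\alpha}\big)^{1/(\alpha-1/2+1/q)}, &
L_2&=\big(\Psi_{2,\alpha}\Psi_{2,0}(\log p)^2\big)^{1/\alpha},\\
W_1&=(\Psi_{3,0}^6+\Psi_{4,0}^4)(\log(pn))^7, &
W_2&=\Psi_{2,\alpha}^2(\log(pn))^4,\\
W_3&=\big(n^{-\alpha}(\log(pn))^{3/2}\Theta_{q,\alpha}\big)^{1/(1/2-\alpha-1/q)}, &
N_1&=(n/\log p)^{q/2}\Theta_{q,\alpha}^{-q},\\
N_3&=\big(n^{1/2}(\log p)^{-1/2}\Theta_{q,\alpha}^{-1}\big)^{1/(1/2-\alpha)}, &
N_2&=n(\log p)^{-2}\Psi_{2,\alpha}^{-2}.
\end{align*}

\begin{thm}
\label{th:poly}
Suppose that Assumption \ref{as:var} holds and that $\Theta_{q,\alpha}<\infty$, where $q\ge4$. Then $\rho_n\to0$ in each of the following cases.

(i) $\alpha>1/2-1/q$, $\ \Theta_{q,\alpha}n^{1/q-1/2}(\log(pn))^{3/2}\to0$, and
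\begin{equation}
\label{eq:c1}
\max(L_1,L_2)\max(W_1,W_2)=o(\min(N_1,N_2)).
\end{equation}

(ii) $0<\alpha<1/2-1/q$, $\ \Theta_{q,\alpha}(\log p)^{1/2}=o(n^\alpha)$, and
\begin{equation}
\label{eq:c2}
L_2\max(W_1,W_2,W_3)=o(\min(N_2,N_3)).
\end{equation}
\end{thm}

\begin{rmk}[Conditions that are not needed]
The proof shows that $L_1$, $N_1$ and $N_3$ can be deleted from (\ref{eq:c1}) and (\ref{eq:c2}), and that $W_1$ can be replaced by the smaller quantity
\[
W_0=\Psi_{3,0}^6(\log p)^7.
\]
It also covers $\alpha=1$ without the extra assumption made in the last remark of \citet{zw2017}.
\end{rmk}

For the sub-exponential case, put
\begin{gather*}
L_3=\big((\log p)^{1+\nu}\Phi_{\psi_\nu,\alpha}\big)^{1/\alpha},\qquad
N_4=n(\log p)^{-2-2\nu}\Phi_{\psi_\nu,0}^{-2},\\
W_4=(\log(pn))^{4+2\nu}\Phi_{\psi_\nu,0}^2+(\log(pn))^4.
\end{gather*}

\begin{thm}
\label{th:exp}
Suppose that Assumption \ref{as:var} holds and that $\Phi_{\psi_\nu,\alpha}<\infty$, where $\nu\ge0$ and $\alpha>0$. If $L_3\max(W_0,W_4)=o(N_4)$, then $\rho_n\to0$.
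\end{thm}

This contains Theorem 3.3 of \citet{zw2017}, whose two hypotheses are
\[
\max(L_2,L_3)\max(W_1,W_4)=o(N_4)\quad\text{and}\quad L_2^\alpha\max(W_1,W_4)=o(n).
\]

\section{Moment inequalities under dependence}
\label{sec:ineq}

We use three known inequalities for real random variables. If $(D_k)$ are martingale differences for a filtration $(\calG_k)$, then Burkholder's inequality, with the constant of \citet[Theorem 2.1]{rio2009}, reads
\begin{equation}
\label{eq:rio}
\Big\|\sum_kD_k\Big\|_s^2\le(s-1)\sum_k\|D_k\|_s^2,\qquad s\ge2.
\end{equation}
If $(\xi_b)$ are independent and centered and $q\ge2$, then the Fuk--Nagaev inequality \citep[Corollary 1.8]{nagaev1979} gives, for $x>0$ and a constant $C_q$ depending only on $q$,
\begin{equation}
\label{eq:fn}
\P\Big(\Big|\sum_b\xi_b\Big|\ge x\Big)\le \frac{C_q}{x^q}\sum_b\E|\xi_b|^q+2\exp\Big(-\frac{x^2}{C_q\sum_b\E\xi_b^2}\Big).
\end{equation}
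Finally, for square integrable martingale differences and $t\in\R$,
\begin{equation}
\label{eq:bt}
\E\exp\Big(t\sum_kD_k-\frac{t^2}{2}V\Big)\le1,\qquad\text{where } V=\sum_k\{D_k^2+\E(D_k^2|\calG_{k-1})\}.
\end{equation}
This is Lemma B.1 of \citet{bt2008}; it follows by successive conditioning from $e^{x-x^2/2}\le1+x+x^2/2$. By Fatou's lemma, (\ref{eq:rio}) and (\ref{eq:bt}) extend to series that converge in $\mathcal L^2$.

\subsection{Inequalities for Independent Vectors}

The two parts of the next lemma correspond to the two terms in the definition of $\Theta_{q,\alpha}$.

\begin{lem}
\label{lem:max}
Let $q\ge4$, let $\xi_1,\ldots,\xi_N$ be independent centered vectors in $\R^p$, and put $S=\sum_b\xi_b$ and $\sigma=\max_j\|S_j\|_2$.

(i) With $A^q=\sum_{b,j}\E|\xi_{bj}|^q$, we have $\||S|_\infty\|_2\lesssim\sigma\sqrt\ell+A$.

(ii) Suppose that each $\xi_b=\sum_{k\ge1}D_{bk}$ is a sum of martingale differences, that the filtrations for different $b$ are independent, and that $\sum_k\||D_{bk}|_\infty\|_q^2\le B^2$ for all $b$. Then $\||S|_\infty\|_2\lesssim\sigma\sqrt\ell+\ell N^{1/q}B$.
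\end{lem}

\begin{proof}
We may assume that $\sigma>0$.

(i) Summing (\ref{eq:fn}) over the coordinates gives $\P(|S|_\infty\ge x)\le C_q(A/x)^q+2p\,e^{-x^2/(C_q\sigma^2)}$. With $x_0=A+\sigma(C_q\ell)^{1/2}$, it follows that
\[
\E|S|_\infty^2\le x_0^2+\int_{x_0}^\infty2x\,\P(|S|_\infty\ge x)\,dx\lesssim x_0^2.
\]

(ii) Define $\lambda$ by $1/\lambda=\sigma/\sqrt\ell+\sqrt2N^{1/q}B$. Let $V_{bj}$ be the variable $V$ in (\ref{eq:bt}) for $\xi_{bj}$, and put
\[
Q_{bj}=\lambda^2V_{bj},\qquad Q_b=\max_jQ_{bj},\qquad H=\sum_bQ_b\one\{Q_b>1\}.
\]
Since $\|Q_b\|_{q/2}\le2\lambda^2B^2\le N^{-2/q}$, we have $\sum_b\E Q_b^{q/2}\le1$. The $Q_b$ are independent and $q/2\ge2$, so the mean and the variance of $H$ are at most one. For each $j$ and either sign,
\[
\pm\lambda S_j-H\le\sum_b(\pm\lambda\xi_{bj}-Q_{bj})+\sum_bQ_{bj}\one\{Q_{bj}\le1\}.
\]
Exponentiate and apply the Cauchy--Schwarz inequality. The first sum contributes a factor of at most one, by independence and (\ref{eq:bt}) with $t=\pm2\lambda$. For the second, use $e^{2x}\le1+7x$ on $[0,1]$ and $\sum_b\E Q_{bj}\le2\lambda^2\sigma^2\le2\ell$. This gives
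\[
\E e^{\pm\lambda S_j-H}\le\prod_b(1+7\E Q_{bj})^{1/2}\le e^{7\ell}.
\]
Summing over $j$ and the signs, we get $\E\exp(\lambda|S|_\infty-H-8\ell)\le1$. Since $(x\vee0)^2\le e^x$, we conclude that $\lambda\||S|_\infty\|_2\le1+\|H\|_2+8\ell\lesssim\ell$.
\end{proof}

\subsection{Inequalities for Block Sums}

By (\ref{eq:U}), $T_n$ is the sum of the $U_{k,i}$ with $1\le i\le n$ and $k\le i$. We call these the \emph{terms} of $T_n$, and we call the open real interval $(k-1,i)$ the \emph{span} of $U_{k,i}$. A term whose span lies in an interval $I$ depends only on the $\eps_t$ with $(t-1,t)\subset I$. Thus disjoint intervals carry independent families of terms. The next lemma bounds a family whose spans have a common point.

\begin{lem}
\label{lem:cut}
Let $z\in\R$ and $h>0$. Take any family of terms with $k-1<z<i\le z+h$, and let $D_k$ be the sum of those with first index $k$. If $\Psi_{s,0}<\infty$, then
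\[
\sum_k\|D_{kj}\|_s^2\le\sum_{0\le d<h}\Delta_{d,s,j}^2,\qquad
\sum_k\||D_k|_\infty\|_s^2\le\sum_{0\le d<h}\Omega_{d,s}^2.
\]
\end{lem}

\begin{proof}
Write $\Delta_d=\Delta_{d,s,j}$ and $i_0=\lfloor z\rfloor+1$. The indices satisfy $k\le i_0\le i<i_0+\lceil h\rceil$. With $d=i_0-k\ge0$, (\ref{eq:U}) gives
\[
\|D_{kj}\|_s^2\le(\Delta_d-\Delta_{d+\lceil h\rceil})^2\le\Delta_d^2-\Delta_{d+\lceil h\rceil}^2.
\]
The sum over $d$ telescopes. The same lines with $\Omega_{d,s}$ prove the second bound.
\end{proof}

Fix an integer $w\in[1,n]$ and put $h=n/w$, which need not be an integer. For $1\le b\le w$, let $Y_b$ be the sum of the terms whose span lies in $I_b=((b-1)h,bh)$. The vectors $Y_1,\ldots,Y_w$ are independent and centered. Put $T_Y=\sum_bY_b$, and recall $M_n$ from (\ref{eq:M}).

\begin{lem}
\label{lem:block}
If $s\ge2$ and $\Psi_{s,0}<\infty$, then $\|Y_{bj}\|_s^2\le sh\Delta_{0,s,j}^2$ and
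\[
\|(M_n-T_Y)_j\|_s^2\vee\|(T_n-T_Y)_j\|_s^2\le2sw\sum_{0\le d<h}\Delta_{d,s,j}^2.
\]
\end{lem}

\begin{proof}
In each case we group by $k$ and apply (\ref{eq:rio}) and (\ref{eq:U}). At most $h$ values of $k$ occur in $Y_b$, which gives the first bound. For $1\le k\le n$, let $z(k)$ be the least multiple of $h$ exceeding $k-1$. Then
\[
M_n-T_Y=\sum_{k=1}^n\sum_{i>z(k)}U_{k,i},\qquad
T_n-T_Y=\sum_{k=1}^n\sum_{z(k)<i\le n}U_{k,i}+\sum_{k\le0}\sum_{i=1}^nU_{k,i}.
\]
For $k\ge1$, the $j$-th coordinate of either inner sum has $\mathcal L^s$ norm at most $\Delta_d=\Delta_{d,s,j}$, where $d=\lfloor z(k)\rfloor+1-k\ge0$. Each of the $w$ values of $z(k)$ is shared by at most $\lceil h\rceil$ indices $k$, and these have distinct $d$. As $\Delta_d$ is nonincreasing, the squared norms add up to at most $w\sum_{d<h}\Delta_d^2$. By Lemma \ref{lem:cut} with $z=0$, those with $k\le0$ add up to at most $\sum_{d<n}\Delta_d^2\le w\sum_{d<h}\Delta_d^2$.
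\end{proof}

\subsection{Inequalities for Maxima with Finite Polynomial Moments}

We now come to the main step. Write $\kappa=\alpha-1/2+1/q$. The sign of $\kappa$ distinguishes the two cases of Theorem \ref{th:poly}.

\begin{lem}
\label{lem:dyadic}
Let $q\ge4$, $0<\alpha<1/2$, $\Theta_{q,\alpha}<\infty$, and $w=2^K\le n$ with an integer $K\ge0$. Then
\begin{align}
n^{-1/2}\big\||T_n-T_Y|_\infty\big\|_2&\lesssim\sqrt\ell\,\Psi_{2,\alpha}(w/n)^\alpha+\Theta_{q,\alpha}n^{-\alpha}\sum_{1\le2^r\le w}2^{r\kappa},\label{eq:coarse}\\
n^{-1/2}\big\|\max_b|Y_b|_\infty\big\|_2&\lesssim\sqrt{\ell_n/w}\,\Psi_{2,\alpha}+\frac{\ell_n}{\ell}\,\Theta_{q,\alpha}n^{-\alpha}\sum_{w<2^r\le2n}2^{r\kappa}.\label{eq:fine}
\end{align}
\end{lem}

\begin{proof}
Put $h_r=n2^{-r}$. The \emph{level} of a term is the least $r\ge0$ for which its span contains a multiple of $h_r$. The terms of level at most $K$ add up to $T_n-T_Y$, and the others make up the blocks $Y_b$.

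The terms of level $0$ are those with $k\le0$. Their spans contain $0$, and we attach them to the point $z=0$. The span of a term of level $r\ge1$ contains no multiple of $2h_r$. It therefore contains exactly one multiple $z$ of $h_r$, an odd one, and lies in $(z-h_r,z+h_r)\subset(0,n)$. We attach the term to this $z$. Spans have length at least one, so only levels with $h_r\ge1/2$, that is $2^r\le2n$, occur.

Let $R_z$ be the sum of the terms attached to $z$. At level $r$ there are at most $2^r$ points $z$, and the corresponding $R_z$ depend on disjoint sets of innovations. Each is a sum of martingale differences $D_k$ for the filtration that reveals its own innovations backwards in time. Since $\sum_{0\le d<h_r}(d+1)^{-2\alpha}\lesssim h_r^{1-2\alpha}$, Lemma \ref{lem:cut} and (\ref{eq:rio}) give
\[
\|R_{zj}\|_s\lesssim h_r^{1/2-\alpha}\|X_{\cdot j}\|_{s,\alpha}\quad(s=2,q),\qquad
\sum_k\||D_k|_\infty\|_q^2\lesssim h_r^{1-2\alpha}\||X_\cdot|_\infty\|_{q,\alpha}^2.
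\]
Taking the better of the two parts of Lemma \ref{lem:max}, we obtain
\begin{equation}
\label{eq:level}
\begin{aligned}
\Big\|\Big|\sum_{z\text{ of level }r}R_z\Big|_\infty\Big\|_2
&\lesssim h_r^{1/2-\alpha}\big(2^{r/2}\sqrt\ell\,\Psi_{2,\alpha}+2^{r/q}\Theta_{q,\alpha}\big)\\
&=n^{1/2-\alpha}\big(2^{r\alpha}\sqrt\ell\,\Psi_{2,\alpha}+2^{r\kappa}\Theta_{q,\alpha}\big).
\end{aligned}
\end{equation}
Summing over $0\le r\le K$ proves (\ref{eq:coarse}).

For (\ref{eq:fine}), regard $(Y_1,\ldots,Y_w)$ as one vector in $\R^{pw}$. It is the sum, over the points $z$ of level $r>K$, of the vectors $(0,\ldots,0,R_z,0,\ldots,0)$, where $R_z$ occupies the $b$-th place if $z\in I_b$. Apply Lemma \ref{lem:max} in dimension $pw$ to these vectors, one level at a time. The quantities $A$ and $B$ are unaffected by the zeros, $\ell$ becomes $\log(2pw)\le\ell_n$, and each coordinate now receives at most $2^r/w$ summands. So (\ref{eq:level}) becomes
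\[
n^{1/2-\alpha}\big(2^{r\alpha}\sqrt{\ell_n/w}\,\Psi_{2,\alpha}+2^{r\kappa}\Theta_{q,\alpha}\,\ell_n/\ell\big).
\]
Summing over $w<2^r\le2n$ proves (\ref{eq:fine}).
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{A Bound on the Approximation Error}

If $Z$ is a centered Gaussian vector in $\R^p$ with unit variances, then Theorem 3(i) of \citet{cck2015}, applied to $(Z,-Z)$, gives
\begin{equation}
\label{eq:anti}
\sup_{u\in\R}\P\big(\big||Z|_\infty-u\big|\le x\big)\le4x(1+\sqrt{2\ell}),\qquad x>0.
\end{equation}
Also, since $p^{1/(2\ell)}\le2$, every random vector $\xi$ in $\R^p$ satisfies
\begin{equation}
\label{eq:union}
\||\xi|_\infty\|_2\le\||\xi|_\infty\|_{2\ell}\le2\max_j\|\xi_j\|_{2\ell}.
\end{equation}
The following lemma is a form of the usual Lindeberg argument.

\begin{lem}
\label{lem:clt}
Let $S=\xi_1+\cdots+\xi_w$ be a sum of independent centered vectors in $\R^p$. Let $T$ and $M$ be random vectors on the same space, where $M$ is centered with covariance matrix $\Sigma$ and all $\sigma_{jj}=1$. Put
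\begin{gather*}
a=\||T-S|_\infty\|_2+\sqrt\ell\max_j\|M_j-S_j\|_2,\\
\tau=\big\|\max_b|\xi_b|_\infty\big\|_2,\qquad \mu=\sum_b\max_j\E|\xi_{bj}|^3.
\end{gather*}
Then, for $Z\sim N(0,\Sigma)$,
\[
\sup_u|\P(|T|_\infty\ge u)-\P(|Z|_\infty\ge u)|\lesssim\theta:=(\ell^{1/2}a)^{2/3}+(\ell^{3/2}\tau)^{2/3}+(\ell^{7/2}\mu)^{1/4}.
\]
\end{lem}

\begin{proof}
We have $\theta>0$ and may assume that $\theta\le1$. Put $\eta=2\theta/\sqrt\ell$ and $\lambda=\ell/\eta$. Then
\begin{equation}
\label{eq:par}
\lambda\tau\le1/2,\qquad a^2/\eta^2\le\theta,\qquad\lambda\tau^2/\eta\le\theta,\qquad\lambda^2\mu/\eta\le\theta.
\end{equation}
For $x\in\R^p$ set $x_{p+j}=-x_j$, and define
\[
F(x)=\lambda^{-1}\log\sum_{j\le2p}e^{\lambda x_j},\qquad\pi_j(x)=e^{\lambda(x_j-F(x))}.
\]
The weights $\pi_j(x)$ add up to one, and $|x|_\infty\le F(x)\le|x|_\infty+\eta$. Fix a smooth $g:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $v\in\R$, the function $f(x)=g((F(x)-v)/\eta)$ satisfies
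\begin{equation}
\label{eq:sandwich}
\one\{|x|_\infty\ge v+\eta\}\le f(x)\le\one\{|x|_\infty\ge v-\eta\}.
\end{equation}

The first three derivatives of $t\mapsto F(x+ty)$ are the mean, $\lambda$ times the variance, and $\lambda^2$ times the third central moment of $(y_j)$ under the weights $\pi_j(x+ty)$. Since $1/\eta\le\lambda$, the chain rule and H\"older's inequality show that $\varphi(t)=f(x+ty)$ satisfies
\[
|\varphi''(t)|\lesssim\frac\lambda\eta|y|_\infty^2,\qquad|\varphi'''(t)|\lesssim\frac{\lambda^2}\eta\sum_j\pi_j(x+ty)|y_j|^3.
\]
Put $\bar y=\sum_j\pi_j(x)y_j$. By convexity $F(x+ty)\ge F(x)+t\bar y$, so $\pi_j(x+ty)\le\pi_j(x)e^{\lambda|y_j-\bar y|}$ for $0\le t\le1$. The Taylor remainder $\mathcal R(x,y)=\varphi(1)-\varphi(0)-\varphi'(0)-\varphi''(0)/2$ therefore obeys
\begin{equation}
\label{eq:taylor}
|\mathcal R(x,y)|\lesssim\min\Big\{\frac\lambda\eta|y|_\infty^2,\ \frac{\lambda^2}\eta\sum_j\pi_j(x)|y_j|^3e^{\lambda|y_j-\bar y|}\Big\}.
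\end{equation}

Let $\zeta_b\sim N(0,\Cov(\xi_b))$ be independent of one another and of $(\xi_b)$, and put $\tilde S=\sum_b\zeta_b$. Replace the $\xi_b$ by the $\zeta_b$ one at a time. The first two moments agree, so
\[
|\E f(S)-\E f(\tilde S)|\le\sum_b\sup_x\big\{\E|\mathcal R(x,\xi_b)|+\E|\mathcal R(x,\zeta_b)|\big\}.
\]
For $y=\xi_b$, use the first bound in (\ref{eq:taylor}) on the event $A_b=\{\lambda|\xi_b|_\infty>1\}$. Use the second on its complement, where the exponential is at most $e^2$. For $y=\zeta_b$, use the second bound. In that case $\lambda(y_j-\bar y)$ is centered normal with standard deviation at most $2\lambda\tau\le1$, so the Cauchy--Schwarz inequality gives $\E(|y_j|^3e^{\lambda|y_j-\bar y|})\lesssim\|\xi_{bj}\|_2^3\le\E|\xi_{bj}|^3$. Hence
\begin{equation}
\label{eq:swap}
|\E f(S)-\E f(\tilde S)|\lesssim\frac{\lambda^2\mu}\eta+\frac\lambda\eta\sum_b\E(|\xi_b|_\infty^2\one_{A_b}).
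\end{equation}
Now $\P(\bigcup_bA_b)\le\lambda^2\tau^2\le1/4$. The standard splitting according to the first $A_b$ that occurs gives, by independence, $\tau^2\ge\frac34\sum_b\E(|\xi_b|_\infty^2\one_{A_b})$. By (\ref{eq:par}), the right side of (\ref{eq:swap}) is thus $\lesssim\theta$.

Finally, realize $(\tilde S,Z)$ as a centered Gaussian vector in $\R^{2p}$ with the covariance matrix of $(S,M)$. Both marginal laws are correct, and $\|\tilde S_j-Z_j\|_2=\|S_j-M_j\|_2$. So (\ref{eq:union}) yields $\||\tilde S-Z|_\infty\|_2\lesssim a$. By Chebyshev's inequality and (\ref{eq:par}),
\[
\P(|T-S|_\infty>\eta)+\P(|\tilde S-Z|_\infty>\eta)\lesssim\theta.
\]
Together with (\ref{eq:sandwich}) and (\ref{eq:swap}) for $v=u\pm2\eta$, this gives
\[
\P(|Z|_\infty\ge u+4\eta)-C\theta\le\P(|T|_\infty\ge u)\le\P(|Z|_\infty\ge u-4\eta)+C\theta.
\]
Since $\eta\sqrt\ell=2\theta$, the lemma follows from (\ref{eq:anti}).
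\end{proof}

Under Assumption \ref{as:var}, dividing $X_{ij}$ by $\sigma_{jj}^{1/2}$ leaves $\rho_n$ unchanged and multiplies each dependence adjusted norm by at most $c^{-1/2}$. In proving the bounds (\ref{eq:rate}) and (\ref{eq:rateexp}) below we may therefore assume that all $\sigma_{jj}=1$. By (\ref{eq:M}), Lemma \ref{lem:clt} applies to
\[
T=T_n/\sqrt n,\qquad M=M_n/\sqrt n,\qquad\xi_b=Y_b/\sqrt n.
\]
Lemma \ref{lem:block} with $s=3$ gives $\mu\lesssim\Psi_{3,0}^3w^{-1/2}$, and so
\begin{equation}
\label{eq:master}
\rho_n\lesssim(W_0/w)^{1/8}+(\ell^{1/2}a)^{2/3}+(\ell^{3/2}\tau)^{2/3}.
\end{equation}

\begin{thm}
\label{th:rate}
Suppose that Assumption \ref{as:var} holds and that $\Theta_{q,\alpha}<\infty$, where $q\ge4$, $0<\alpha<1/2$ and $\kappa=\alpha-1/2+1/q\ne0$. Put $L_0=(\Psi_{2,\alpha}\log p)^{1/\alpha}$. Then, for every real $w\in[1,n]$,
\begin{equation}
\label{eq:rate}
\rho_n\lesssim(W_0/w)^{1/8}+(W_2/w)^{1/3}+(L_0w/n)^{2\alpha/3}+\mathcal E^{2/3},
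\end{equation}
where
\[
\mathcal E=\begin{cases}
\Theta_{q,\alpha}n^{1/q-1/2}(\log(pn))^{3/2}, & \kappa>0,\\
\Theta_{q,\alpha}n^{-\alpha}(\log p)^{1/2}+(W_3/w)^{|\kappa|}, & \kappa<0.
\end{cases}
\]
\end{thm}

\begin{proof}
Rounding $w$ down to a power of two changes only the constant. Lemma \ref{lem:block} with $s=2$ gives $\|M_j-S_j\|_2\lesssim\Psi_{2,\alpha}(w/n)^\alpha$. Hence, by Lemma \ref{lem:dyadic},
\begin{align*}
\ell^{1/2}a&\lesssim(L_0w/n)^\alpha+\ell^{1/2}\Theta_{q,\alpha}n^{-\alpha}\sum_{1\le2^r\le w}2^{r\kappa},\\
\ell^{3/2}\tau&\lesssim(W_2/w)^{1/2}+\ell_n^{3/2}\Theta_{q,\alpha}n^{-\alpha}\sum_{w<2^r\le2n}2^{r\kappa}.
\end{align*}
If $\kappa>0$, both sums are $\lesssim n^\kappa$, and $n^{\kappa-\alpha}=n^{1/q-1/2}$. If $\kappa<0$, the first sum is $\lesssim1$, the second is $\lesssim w^{-|\kappa|}$, and $\ell_n^{3/2}\Theta_{q,\alpha}n^{-\alpha}\lesssim W_3^{|\kappa|}$. Insert these bounds in (\ref{eq:master}).
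\end{proof}

\subsection{Proof of Theorem \ref{th:poly}}

\begin{proof}
If $\alpha<1/2$, put $\gamma=\alpha$. Otherwise we are in case (i), and we fix $\gamma\in(1/2-1/q,1/2)$ so close to $1/2$ that $1/\gamma\le2+1/\alpha$. We apply Theorem \ref{th:rate} with $\gamma$ in place of $\alpha$, which does not increase $W_2$ or $\mathcal E$. By (\ref{eq:M}) we have $\Psi_{2,\alpha}\ge\Psi_{2,\gamma}\ge\Psi_{2,0}\ge\sqrt c$, so that
\[
L_0=(\Psi_{2,\gamma}\log p)^{1/\gamma}\lesssim(\Psi_{2,\alpha}\log p)^{2+1/\alpha}\lesssim nL_2/N_2.
\]
Let $W=\max(W_0,W_2)$ in case (i) and $W=\max(W_0,W_2,W_3)$ in case (ii). Condition (\ref{eq:c1}) or (\ref{eq:c2}) gives $L_2W=o(N_2)$, and hence $L_0W=o(n)$. Choose $w=(nW/L_0)^{1/2}$. Then $W/w=L_0w/n\to0$. Since $W$ and $L_0$ are bounded away from zero, $1\le w\le n$ for large $n$. The first three terms in (\ref{eq:rate}) tend to zero. So does $\mathcal E$, by the hypothesis on $\Theta_{q,\alpha}$ and, in case (ii), because $W_3/w\to0$.
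\end{proof}

\subsection{Proof of Theorem \ref{th:exp}}

\begin{proof}
Here (\ref{eq:union}) takes the place of Lemma \ref{lem:dyadic}. For integers $m\ge1$ and $w\in[1,n]$, and $h=n/w$, splitting the sum at $d=m$ gives
\[
\frac wn\sum_{0\le d<h}\Delta_{d,s,j}^2\le s^{2\nu}\Big(\frac{wm}n\Phi_{\psi_\nu,0}^2+m^{-2\alpha}\Phi_{\psi_\nu,\alpha}^2\Big).
\]
Apply Lemma \ref{lem:block} with $s=2$ to $M_n-T_Y$, with $s=2\ell$ to $T_n-T_Y$, and with $s=2\ell_n$ to the $Y_{bj}$. By (\ref{eq:union}) in dimensions $p$ and $pw$,
\[
\ell^{1/2}a\lesssim(wm/N_4)^{1/2}+(L_3/m)^\alpha,\qquad
\ell^{3/2}\tau\lesssim\ell_n^{2+\nu}\Phi_{\psi_\nu,0}w^{-1/2}\lesssim(W_4/w)^{1/2}.
\]
Thus (\ref{eq:master}) becomes
\begin{equation}
\label{eq:rateexp}
\rho_n\lesssim(W_0/w)^{1/8}+(W_4/w)^{1/3}+(wm/N_4)^{1/3}+(L_3/m)^{2\alpha/3}.
\end{equation}
Let $W=\max(W_0,W_4)$ and $t=(N_4/(L_3W))^{1/3}\to\infty$, and take $w=\lceil tW\rceil$ and $m=\lceil tL_3\rceil$. Since $W$ and $L_3$ are bounded away from zero, $wm\lesssim N_4/t$. Since $N_4\lesssim n$, we have $w\le n$ for large $n$, and all four terms in (\ref{eq:rateexp}) tend to zero.
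\end{proof}

\begin{rmk}
The bounds (\ref{eq:rate}) and (\ref{eq:rateexp}) play the role of Theorem 6.4 of \citet{zw2017}, an intermediate estimate expressed through the sizes of their large and small blocks. We do not reproduce that estimate, and we have not optimized the exponents. When moments of order $\log(pn)$ are available, much faster rates are given by \citet{jpw2026}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem[Bercu and Touati(2008)]{bt2008}
Bernard Bercu and Abderrahmen Touati.
\newblock Exponential inequalities for self-normalized martingales with applications.
\newblock \emph{The Annals of Applied Probability}, 18(5):1848--1869, 2008.

\bibitem[Chang et~al.(2024)Chang, Chen, and Wu]{ccw2024}
Jinyuan Chang, Xiaohui Chen, and Mingcong Wu.
\newblock Central limit theorems for high dimensional dependent data.
\newblock \emph{Bernoulli}, 30(1):712--742, 2024.

\bibitem[Chatterjee(2005)]{chatterjee2005}
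Sourav Chatterjee.
\newblock A simple invariance theorem.
\newblock \emph{arXiv preprint arXiv:math/0508213}, 2005.

\bibitem[Chernozhukov et~al.(2013)Chernozhukov, Chetverikov, and Kato]{cck2013}
Victor Chernozhukov, Denis Chetverikov, and Kengo Kato.
\newblock Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors.
\newblock \emph{The Annals of Statistics}, 41(6):2786--2819, 2013.

\bibitem[Chernozhukov et~al.(2015)Chernozhukov, Chetverikov, and Kato]{cck2015}
Victor Chernozhukov, Denis Chetverikov, and Kengo Kato.
\newblock Comparison and anti-concentration bounds for maxima of Gaussian random vectors.
\newblock \emph{Probability Theory and Related Fields}, 162(1--2):47--70, 2015.

\bibitem[Chernozhukov et~al.(2019)Chernozhukov, Chetverikov, and Kato]{cck2019}
Victor Chernozhukov, Denis Chetverikov, and Kengo Kato.
\newblock Inference on causal and structural parameters using many moment inequalities.
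\newblock \emph{The Review of Economic Studies}, 86(5):1867--1900, 2019.

\bibitem[Gordin(1969)]{gordin1969}
Mikhail~I. Gordin.
\newblock The central limit theorem for stationary processes.
\newblock \emph{Doklady Akademii Nauk SSSR}, 188:739--741, 1969.

\bibitem[Jirak et~al.(2026)Jirak, Peer, and Wu]{jpw2026}
Moritz Jirak, Daniel Peer, and Wei~Biao Wu.
\newblock Gaussian approximation for maxima under physical dependence.
\newblock \emph{arXiv preprint arXiv:2612.26982}, 2026.

\bibitem[Liu et~al.(2013)Liu, Xiao, and Wu]{lxw2013}
Weidong Liu, Han Xiao, and Wei~Biao Wu.
\newblock Probability and moment inequalities under dependence.
\newblock \emph{Statistica Sinica}, 23(3):1257--1272, 2013.

\bibitem[Mies and Steland(2023)]{ms2023}
Fabian Mies and Ansgar Steland.
\newblock Sequential Gaussian approximation for nonstationary time series in high dimensions.
\newblock \emph{Bernoulli}, 29(4):3114--3140, 2023.

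\bibitem[Nagaev(1979)]{nagaev1979}
Sergey~V. Nagaev.
\newblock Large deviations of sums of independent random variables.
\newblock \emph{The Annals of Probability}, 7(5):745--789, 1979.

\bibitem[Peligrad and Utev(2005)]{pu2005}
Magda Peligrad and Sergey Utev.
\newblock A new maximal inequality and invariance principle for stationary sequences.
\newblock \emph{The Annals of Probability}, 33(2):798--815, 2005.

\bibitem[Rio(2009)]{rio2009}
Emmanuel Rio.
\newblock Moment inequalities for sums of dependent random variables under projective conditions.
\newblock \emph{Journal of Theoretical Probability}, 22(1):146--163, 2009.

\bibitem[Wu(2005)]{wu2005}
Wei~Biao Wu.
\newblock Nonlinear system theory: another look at dependence.
\newblock \emph{Proceedings of the National Academy of Sciences}, 102(40):14150--14154, 2005.

\bibitem[Wu and Wu(2016)]{ww2016}
Wei~Biao Wu and Ying~Nian Wu.
\newblock Performance bounds for parameter estimates of high-dimensional linear models with correlated errors.
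\newblock \emph{Electronic Journal of Statistics}, 10(1):352--379, 2016.

\bibitem[Zhang and Wu(2017)]{zw2017}
Danna Zhang and Wei~Biao Wu.
\newblock Gaussian approximation for high dimensional time series.
\newblock \emph{The Annals of Statistics}, 45(5):1895--1919, 2017.
\newblock Preprint arXiv:1508.07036, August 2015.

\bibitem[Zhang and Cheng(2018)]{zc2018}
Xianyang Zhang and Guang Cheng.
\newblock Gaussian approximation for high dimensional vector under physical dependence.
\newblock \emph{Bernoulli}, 24(4A):2640--2675, 2018.

\end{thebibliography}

\end{document}
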